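\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Smooth attractors for the 3D Cahn--Hilliard equation\\
with inertial term and subquintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Grasselli, Schimperna and Zelik showed that the attractor of the energy
solutions of the three-dimensional Cahn--Hilliard equation with inertial
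term $\eps u_{tt}$ is smooth when $\eps$ is small. We remove the
restriction on $\eps$ in the whole energy-subcritical range, that is, for
nonlinearities of less than quintic growth, when the domain is a ball, a
box, or a cylinder with an arbitrary smooth cross-section. No symmetry of
the data is assumed. In this setting we also prove that energy solutions
are unique, without any additional integrability or selection criterion.
They satisfy the energy equality and converge exponentially, in the energy
norm, to a finite-dimensional set of strong solutions. The main tool is an
almost scale-invariant $L^6$ Strichartz estimate, which in the ball is
obtained by decoupling.
\end{abstract}

\noindent{\bf Key words:} hyperbolic Cahn--Hilliard equation, smooth
attractors, unconditional uniqueness, Strichartz estimates.

\smallskip\noindent{\bf AMS subject classification:} 35B40, 35B41, 42B37, 82C26.

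\section{Introduction}

To describe rapid phase separation, Galenko and his coauthors (see, e.g.,
\cite{GJ}) added an inertial term to the Cahn--Hilliard equation. Their model is
\begin{equation}\label{CH}
\eps u_{tt}+u_t-\Delta(-\Delta u+f(u))=g\quad\text{in }\Omega\times(0,\infty),
\end{equation}
with $\eps>0$. The new term destroys parabolic smoothing, and the energy
only controls $(u,u_t)$ in $H^1\times H^{-1}$.

In two dimensions, well-posedness for cubic $f$ was proved in \cite{GSZ1}.
In bounded three-dimensional domains, energy solutions were constructed in
\cite{Se}, and global strong solutions for small $\eps$ in \cite{GSSZ}.
Grasselli, Schimperna and Zelik \cite{GSZ} then built a trajectory
attractor for those energy solutions which are limits of Galerkin
approximations. For $f$ of polynomial growth and \emph{sufficiently small}
$\eps$, they showed that it consists of strong solutions, and that a smooth
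exponential attractor attracts all Galerkin limits
\cite[Thms.~5.3 and 7.2]{GSZ}. Uniqueness of energy solutions was left open.

Savostianov and Zelik \cite{SZ} treated subquintic $f$ and arbitrary $\eps$
for the Oono variant of \eqref{CH} in $\R^3$. They used Strichartz estimates
for the Schr\"odinger equation and obtained uniqueness among solutions in
$L^4_tL^\infty_x$. As they point out, the loss of derivatives in such
estimates obstructs the passage to bounded domains. For the Schr\"odinger
equation itself, the published results on general compact three-manifolds
and domains reach the cubic power \cite{BGT1,BSS,Pl}. Higher powers have
been treated on special manifolds \cite{BGT2} and, in the ball, for radial
data \cite{PTW} (see also \cite{An}).

Here we obtain the conclusions of \cite{GSZ}, together with uniqueness, for
\emph{every} $\eps>0$ and every subquintic growth rate, in balls, boxes and
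cylinders. The precise statement is Theorem~\ref{main}. Arbitrary smooth
domains and quintic growth are not covered (see Remark~\ref{scope}).

In Section~\ref{sec3} we prove the linear estimates. In the ball, we cut the
joint spectrum of the Laplacian and the angular momentum into thin sectors.
Each sector is essentially a one-dimensional periodic problem, to which the
decoupling theorem of Bourgain and Demeter \cite{BD} applies.

In Section~\ref{sec4} we show that every energy solution inherits these
estimates. The argument uses frequency-dependent time intervals, as in
\cite{BGT1}, and reduces their number by iteration.

Section~\ref{sec5} contains an estimate for differences of solutions in
$L^2\times H^{-2}$, based on a normal form in the spirit of \cite{Sh}. It
yields uniqueness and a quasi-stability inequality in the sense of Chueshov
and Lasiecka (see \cite{Ch}). The statements on attractors are deduced from
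it in Section~\ref{sec6}.

As in \cite{GSZ}, the boundary conditions are $u=\Delta u=0$ on $\partial\Omega$.

\section{Functional setup and main result}

Throughout, $\Omega\subset\R^3$ is a bounded smooth domain, a rectangular
box, or a cylinder $\omega\times(0,\ell)$ with $\omega\subset\R^2$ bounded
and smooth. Let $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Let $A$ be the Dirichlet operator $-\Delta$, with first
eigenvalue $\lambda_1$. In all cases $\|v\|_{W^{2,r}}\le C\|Av\|_{L^r}$ for
$2\le r\le6$ (reflect oddly across the flat faces). We set
\[
\V_s=D(A^{(s+1)/2})\times D(A^{(s-1)/2}),
\]
write $\|\cdot\|_s$ and $\dist_s$ for its norm and distance, and put
$U=(u,u_t)$. Increasing functions are denoted by $\mathcal Q$.

We assume that $g\in H$, $f\in C^2(\R)$, $f(0)=0$, and that, for some
$\lambda\ge0$ and $\kappa\in(0,1]$,
\begin{equation}\label{f}
\liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda_1,\qquad f'\ge-\lambda,\qquad
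|f''(s)|\le C(1+|s|^{3-\kappa}).
\end{equation}
This includes all nonlinearities of \cite{GSZ} whose growth is less than
quintic. With $F(s)=\int_0^sf$, the energy is
\[
\mathcal E(U)=\frac\eps2\|A^{-1/2}u_t\|^2+\frac12\|\nabla u\|^2
+\int_\Omega F(u)-(A^{-1}g,u).
\]

\begin{definition}
An \emph{energy solution} is any $u$ with $U\in L^\infty_{loc}(\V_0)$ which
satisfies $\eps u_{tt}+u_t+A(Au+f(u))=g$ in $D(A^{-3/2})$. It is a
\emph{strong solution} if $U\in L^\infty_{loc}(\V_3)$.
\end{definition}

Energy solutions are weakly continuous in $\V_0$. By
\cite[Thm.~2.2 and Rem.~2.3]{GSZ}, for each $U_0\in\V_0$ the Galerkin method
gives a global one with
\begin{equation}\label{diss}
\|U(t)\|_0\le\mathcal Q(\|U_0\|_0)e^{-\alpha t}+C,\qquad\alpha>0.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be a ball, a box or a cylinder, let \eqref{f} hold, and let
$\eps>0$ be arbitrary.
\begin{itemize}
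\item[(i)] For every $U_0\in\V_0$ there is exactly one energy solution
$U(t)=S(t)U_0$. It is continuous in $\V_0$, each $S(t)$ is continuous on
$\V_0$, and
\[
\mathcal E(U(t))+\int_0^t\|A^{-1/2}u_t\|^2=\mathcal E(U_0).
\]
\item[(ii)] For $s=1,3$ and $U_0\in\V_s$, we have
$\sup_{t\ge0}\|S(t)U_0\|_s\le\mathcal Q(\|U_0\|_s)$.
\item[(iii)] There are $\alpha>0$ and a positively invariant set
$\mathcal M$, bounded in $\V_3$, and compact with finite fractal dimension in
$\V_1$, such that
\[
\dist_s(S(t)U_0,\mathcal M)\le\mathcal Q(\|U_0\|_s)e^{-\alpha t},\qquad s=0,1.
\]
\item[(iv)] $S(t)$ has a global attractor $\mathcal A\subset\mathcal M$ in
$\V_0$. The complete energy solutions bounded in $\V_0$ are exactly the
complete strong solutions bounded in $\V_3$.
\end{itemize}
\end{theorem}

In particular, the trajectory attractor of \cite{GSZ} consists of strong
solutions for every $\eps$.

The geometry enters through a single property. Below, $M$ and $N$ range over
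$\{1,2,4,\dots\}$. Let $P_N=1_{[0,N]}(\sqrt A)$, $D_1=P_1$ and
$D_N=P_N-P_{N/2}$ for $N\ge2$. Let $\mathcal D_M$ be the family of dyadic
cubes of side $1/M$. Extending functions by zero outside $\Omega$, we put
\[
[z]_M=M^{1/3}\Big(\sum_{Q\in\mathcal D_M}\|z\|_{L^2(Q)}^6\Big)^{1/6},
\qquad\|z\|_Y=\sup_M\,[z]_M.
\]
Then
\begin{equation}\label{triv}
[z]_M\le\min\big(M^{1/3}\|z\|,\,M^{-2/3}\|z\|_{L^6}\big),\qquad
\|z\|\le C\|z\|_Y.
\end{equation}

\begin{definition}
$\Omega$ has \emph{property} (S) if, for all $\eta>0$, $M\le N$ and
$\phi\in D_NH$ with $\|\phi\|\le1$, the function $v=e^{itA}\phi$ satisfies
\begin{align}
\big\|[v]_M\big\|_{L^6(0,1)}&\le C_\eta N^\eta,\tag{S1}\\
\|v\|_{L^6((0,1)\times\Omega)}&\le C_\eta N^{2/3+\eta},\tag{S2}\\
\|v\|_{L^{10/3}((0,1)\times\Omega)}&\le C_\eta N^{3/8+\eta}.\tag{S3}
\end{align}
\end{definition}

The exponent $2/3$ is the one dictated by scaling, whereas \cite{BSS} gives
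$5/6$ in a general domain. In (S3) it only matters that $3/8<2/5$.

\section{Strichartz estimates}\label{sec3}

\begin{theorem}\label{S}
Balls, boxes and cylinders have property {\rm(S)}.
\end{theorem}

We may assume that $N$ is large. Fix $\chi\in C_c^\infty(-2,2)$ with
$0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

We use the decoupling theorem \cite[Thm.~1.1 and Sec.~2]{BD} in the following
rescaled form. Let $\Gamma$ satisfy $|\Gamma'|\le CN$, $\Gamma''\asymp1$ and
$|\Gamma'''|\le C/N$ on an interval of length at most $CN$. Divide this
interval into intervals $I$ of length $\Lambda\ge1$, and let
$S\ge cN\Lambda^{-2}$. If $G=\sum a_\xi e^{i(s\xi+t\Gamma(\xi))}$ is a
finite sum and $G_I$ is its part with $\xi\in I$, then
\begin{equation}\label{dec}
\Big(\int_0^1\!\!\int_0^S|G|^6\,ds\,dt\Big)^{1/3}\le C_\eta N^\eta\sum_I
\Big(\iint_{\R^2}\frac{|G_I|^6\,ds\,dt}{(1+|t|+|s|/S)^{10}}\Big)^{1/3}.
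\end{equation}
For integer frequencies, the choice $\Lambda=1$ and periodicity give
\begin{equation}\label{per}
\Big\|\sum_la_le^{i(\theta l+t\Gamma(l))}\Big\|_{L^6((0,1)\times(0,2\pi))}
\le C_\eta N^\eta\|a\|_{\ell^2}.
\end{equation}

We also use the Euclidean Strichartz inequality. If
$\|w(t)\|_{L^2(\R^3)}\le1$ and
$\|(i\partial_t-\Delta)w(t)\|_{L^2(\R^3)}\le K$ for all $t$, with $K\ge1$,
then summation over time intervals of length $1/K$ gives
\begin{equation}\label{euc}
\|w\|_{L^{10/3}((0,1)\times\R^3)}\le CK^{3/10}.
\end{equation}

\subsection{Boxes and cylinders}

By scaling, let $\Omega=\omega\times(0,\pi)$, with variables $(y,z)$. We use
mixed norms as in \cite{TV}. If $\phi=\sum_n\phi_n(y)\sin nz$, then
$\|v(t,\cdot,z)\|_{L^2_y}=\|\sum_ne^{itn^2}\phi_n\sin nz\|_{L^2_y}$.
By Minkowski's inequality and \eqref{per},
\begin{equation}\label{mix}
\|v\|_{L^6_{t,z}L^2_y}\le C_\eta N^\eta.
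\end{equation}
Grouping the cubes into horizontal layers gives
$[v]_M\le\|v\|_{L^6_zL^2_y}$. The Gagliardo--Nirenberg inequality gives
$\|v\|_{L^6_y}\le CN^{2/3}\|v\|_{L^2_y}$. This proves (S1) and (S2).
In a box, (S3) follows from \eqref{euc} with $K=CN$, after reflecting and
cutting off.

In a cylinder, let $d=\dist(y,\partial\omega)$, $h=N^{-1/4}$ and
$v_1=\chi(d/h)v$. After reflecting and cutting off in $z$, we may apply
\eqref{euc} to $v-v_1$ with $K=CN/h$, which gives the bound $CN^{3/8}$.

For $v_1$ we use the virial identity
\[
-\frac d{dt}\im\int\bar v\,\nabla a\cdot\nabla v
=2\int D^2a(\nabla v,\nabla\bar v)-\frac12\int\Delta^2a\,|v|^2.
\]
Here $a=a_0(d)\chi(d/d_0)$, where $d_0$ is small and fixed,
$a_0(0)=a_0'(0)=0$ and $a_0''(d)=h^{-1}\chi(d/2h)$. There are no boundary
terms, since $\partial_na=0$ on $\partial\Omega$. We have $|\nabla a|\le C$,
$D^2a=a_0''\,\nabla d\otimes\nabla d+O(1)$ and $|\Delta^2a|\le Ch^{-3}$.
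Hence $\|\partial_dv_1\|_{L^2_{t,x}}\le CNh^{1/2}$. Ladyzhenskaya's
inequality in normal coordinates gives
\[
\|v_1\|_{L^4_y}^4\le C\|v_1\|_{L^2_y}^2\|v_1\|_{H^1_y}\|\partial_dv_1\|_{L^2_y}
\le CN\|v\|_{L^2_y}^3\|\partial_dv_1\|_{L^2_y}.
\]
By \eqref{mix}, $\|v_1\|^4_{L^4_{t,x}}\le C_\eta N^{15/8+3\eta}$.
Interpolation with $L^2_{t,x}$ proves (S3).

\subsection{The ball}

Let $\Omega$ be the unit ball and write $x=r\omega$ with $\omega\in S^2$. Let
$j_{\nu,k}$ be the $k$-th positive zero of $J_\nu$, and put
\[
\varpi(\sigma)=\sqrt{1-\sigma^2}-\sigma\arccos\sigma\asymp(1-\sigma^2)^{3/2},
\qquad0\le\sigma\le1.
\]

\begin{lemma}\label{zeros}
Uniformly in $\nu\ge1/2$ and $k\ge1$, with $j=j_{\nu,k}$ and $\sigma=\nu/j$:
\begin{itemize}
\item[(a)] $1-\sigma^2\ge cj^{-2/3}$, \ $j_{\nu,k+1}-j_{\nu,k}\ge\pi$, \ and \
$\pi jJ_\nu'(j)^2\ge2\sqrt{1-\sigma^2}$;
\item[(b)] $j\varpi(\sigma)=\pi(k-\frac14)+O(1/k)$;
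\item[(c)] for large $j$, the function $\Gamma(\nu)=j_{\nu,k}^2$ satisfies
$\Gamma'\asymp j$, $\Gamma''\asymp1$ and $|\Gamma'''|\le C/j$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) follows from $j_{\nu,1}>\nu+\nu^{1/3}$ \cite{QW}, and
the second from Sturm's comparison theorem. The third follows from the
Wronskian $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi x)$ and the bound
$J_\nu^2+Y_\nu^2\le\frac2\pi(x^2-\nu^2)^{-1/2}$ for $x>\nu$
\cite[\S13.74]{Wa}.

Watson's formula \cite[\S15.6]{Wa} reads
$\partial_\nu j=2j\int_0^\infty K_0(2j\sinh t)e^{-2\nu t}dt$. Thus
$\partial_\nu j=G(\sigma,1/j)$, where
\[
G(\sigma,\tau)=\int_0^\infty K_0(y)\,
e^{-2\sigma\tau^{-1}\operatorname{arsinh}(\tau y/2)}\,(1+\tau^2y^2/4)^{-1/2}dy.
\]
This function is smooth and positive on $[0,1]\times[-1,1]$, and even in
$\tau$. Also $G_0(\sigma):=G(\sigma,0)=\arccos\sigma/\sqrt{1-\sigma^2}$.
Since $j_{1/2,k}=\pi k$, we get $j\ge c(k+\nu)$ and
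\[
\partial_\nu\big(j\varpi(\sigma)\big)=\sqrt{1-\sigma^2}\,(G-G_0)=O((k+\nu)^{-2}).
\]
Integration from $\nu=1/2$ gives (b).

Finally, $\Gamma'=2jG$, and $\Gamma''$ is a smooth function of
$(\sigma,1/j)$ equal to $2[G_0^2+(1-\sigma G_0)G_0']+O(j^{-2})$. We have
$|G_0'|\le\int_0^\infty yK_0(y)\,dy=1$ and $\sigma G_0\le1\le G_0$. So the
bracket is at least $G_0^2-1+\sigma G_0$, which is positive on $[0,1]$. This
proves (c).
\end{proof}

From now on $\nu=l+\frac12$ with $l=0,1,\dots$. With $\mathsf P_l$ the
Legendre polynomial, put
\begin{equation}\label{e}
e_{j,\nu}(r)=\sqrt{j/r}\,J_\nu(jr)
=\frac{i^{-l}j}{\sqrt{2\pi}}\int_{-1}^1e^{ijr\tau}\mathsf P_l(\tau)\,d\tau.
\end{equation}
The Hankel transform $a\mapsto\int_0^\infty a(j)e_{j,\nu}\,dj$ is an isometry
from $L^2(dj)$ to $L^2(r^2dr)$.

By Lemma~\ref{zeros}(a), at the cost of a factor $C\log N$ we may assume that
$\phi$ contains only modes with
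\[
N/2<j\le N,\qquad\rho/2<\sqrt{1-\nu^2/j^2}\le\rho,
\]
for a single $\rho\le1$ with $N\rho^3\ge c$. Since
$\int_0^1J_\nu(jr)^2r\,dr=J_\nu'(j)^2/2$, the same lemma gives
\begin{equation}\label{v}
v=\sum_{l,k}e^{itj^2}e_{j,\nu}(r)\,a_{l,k}(\omega),\qquad
\sum_{l,k}\|a_{l,k}\|^2_{L^2(S^2)}\le C/\rho,
\end{equation}
where $j=j_{\nu,k}$ and $a_{l,k}$ is a spherical harmonic of degree $l$.

Let $h=1/(N\rho)\le C\rho^2$ and $\sigma_m=mh$. Split the modes into the
sectors $\Sigma_m=\{\sigma_m\le\nu/j<\sigma_m+h\}$, keeping only nonempty
ones. We write $\sigma=\sigma_m$. Then $1-\sigma^2\asymp\rho^2$, so that
$\rho\ge c$ whenever $\sigma\le1/2$. On $\Sigma_m$ we have
$0\le\nu-\sigma j\le1/\rho$.

\begin{lemma}\label{sector}
For scalar coefficients, let
$G_a=\sum_{\Sigma_m}a_{l,k}e^{i(tj^2+sj+\theta\nu)}$. Then, for every $s_0$,
\[
\int_0^1\int_{s_0}^{s_0+\rho}\int_0^{2\pi}|G_a|^6\,d\theta\,ds\,dt
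\le C_\eta N^\eta\rho\,\|a\|_{\ell^2}^6.
\]
\end{lemma}

\begin{proof}
Translations can be absorbed in $a$, so let $s_0=0$. Put
$\rho_0=\sqrt{1-\sigma^2}\ge\rho/2$ and $\beta_0=\arccos\sigma\le C\rho$.
Lemma~\ref{zeros}(b) implies $k\ge cN\rho^3$. Expanding $\varpi$ at $\sigma$,
with $\varpi''\le C/\rho$ on $[\sigma,\nu/j]$, we obtain on $\Sigma_m$
\begin{equation}\label{quant}
\rho_0j-\beta_0\nu=\pi(k-\tfrac14)+\delta_{l,k}/n_0,\qquad
n_0=\lceil N\rho^3\rceil,\quad|\delta_{l,k}|\le C.
\end{equation}
Therefore, for integers $0\le n<n_0$,
\[
G_a(t,s,\theta)=\sum_{p\ge0}\frac{(-8in/n_0)^p}{p!}\,
G_{\delta^pa}(t,s+8n\rho_0,\theta-8n\beta_0).
\]
The moduli are $2\pi$-periodic in $\theta$. Averaging over $n$, we see that it
suffices to bound by $C_\eta N^\eta\|a\|_{\ell^2}$, for every $a$, the $L^6$
mean of $G_a$ over $(0,1)\times(0,S)\times(0,2\pi)$, where
$S=8n_0\rho_0\ge cN\rho^4$.

For fixed $\theta$ apply \eqref{dec} with $\Gamma(j)=j^2$ and
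$\Lambda=\rho^{-2}$, and then use Minkowski's inequality in $\theta$. This
reduces matters to sums in which $j$ lies in an interval of length
$\rho^{-2}$. By \eqref{quant},
$\pi k=\varpi(\sigma)j-\beta_0(\nu-\sigma j)+O(1)$, so only $O(1)$ values of
$k$ occur in such a sum. For fixed $k$ and $s$, the required bound on each
unit time interval is \eqref{per}, which applies by Lemma~\ref{zeros}(c).
\end{proof}

We now express $v$ through these sums. Take
$\chi^{(1)}\in C_c^\infty(\frac14,2)$ equal to $1$ on $[\frac12,1]$, and a
smooth $\chi^{(2)}$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[\frac12,\infty)$. The functions
\[
\chi_m(j,\nu)=\chi^{(1)}(j/N)\,\chi^{(2)}(\nu)\,\chi(\rho(\nu-\sigma_mj))
\]
equal $1$ on $\Sigma_m$ and have boundedly overlapping supports. For
$\zeta\in S^2$ and $(s,\theta)\in\mathcal X=\R\times(0,2\pi)$, set
\begin{gather*}
K_m(x;\zeta,s,\theta)=\frac1{(2\pi)^3}\sum_l\nu\,\mathsf P_l(\omega\cdot\zeta)
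\int\chi_m(j,\nu)e_{j,\nu}(r)e^{-i(sj+\theta\nu)}dj,\\
TW(x)=\sum_m\int_{S^2\times\mathcal X}K_m(x;\cdot)\,W_m.
\end{gather*}
The kernel $\frac\nu{2\pi}\mathsf P_l(\omega\cdot\zeta)$ projects onto the
harmonics of degree $l$. By the Plancherel theorems for the Fourier and
Hankel transforms,
\begin{equation}\label{TL2}
\|TW\|^2_{L^2(\R^3)}\le C\sum_m\|W_m\|^2_{L^2(S^2\times\mathcal X)}.
\end{equation}
By Fourier inversion,
\begin{equation}\label{rep}
v(t)=TW(t),\qquad W_m(t)=\sum_{\Sigma_m}a_{l,k}(\zeta)e^{i(tj^2+sj+\theta\nu)}.
\end{equation}

Fix a small $\eta>0$, and let $L=N^\eta$ and $B'=\{N^{-10}\le r\le1\}$. The
rest of the ball may be ignored, because $|v|\le CN^{3/2}$. A quantity is
called \emph{negligible} if it is $O(N^{-n})$ for every $n$. By \eqref{e},
$|\partial_j^n(\chi_me_{j,\nu})|\le C_nN(N^{-1}+r+\sigma)^n$, so that
\begin{equation}\label{tail}
|K_m|\le C_nN^4(N^{-1}+r+\sigma)^n|s|^{-n}.
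\end{equation}
In particular, the contribution of $|s|\ge N$ to \eqref{rep} is negligible.

\begin{lemma}\label{local}
Let $M\le N$ and $Q\in\mathcal D_M$. There are sets
\[
E_{m,\zeta}\subset\mathcal X_0:=\{(s,\theta)\in\mathcal X:|s|\le CL^2\rho\},
\qquad|E_{m,\zeta}|\le CL^2\rho/M,
\]
such that, for $x\in Q\cap B'$, the $L^2$ norm of $K_m(x;\cdot)$ over
$\{(s,\theta)\notin E_{m,\zeta}\}$ is negligible. Moreover,
\begin{equation}\label{Knorm}
\sum_m\|K_m(x;\cdot)\|_{L^2}^2\le CLN^3\rho,\qquad x\in B'.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=r+\sigma$. If $\mu\le15L/N$, then $\rho\ge c$, and by \eqref{tail}
the kernel is negligible outside $\{|s|\le L^2/N\}$. We include this strip in
$E_{m,\zeta}$ when $\sigma\le15L/N$. In Steps 1--3 we assume that
$\mu>15L/N$ and that $(j,\nu)\in\operatorname{supp}\chi_m$. Then
$jr+\nu\ge cL$.

\emph{Step 1: the Bessel factor.} We start from Schl\"afli's formula
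$J_\nu(jr)=\frac1{2\pi i}\int e^{jr\sinh z-\nu z}dz$, taken along the polygon
$\infty-\pi i,\,-\pi i,\,\pi i,\,\infty+\pi i$ \cite[\S6.2]{Wa}. Where
$|\im z|\ge2\pi/3$ we have $\cosh z\le-\frac12$, and the derivative of the
exponent has modulus $jr|\cosh z|+\nu$. Integrating by parts along the
contour, we find that, up to a negligible error,
\[
J_\nu(jr)=\int b_0(\alpha)e^{ij\varphi(\alpha)}e^{-i(\nu-\sigma j)\alpha}d\alpha,
\qquad\varphi(\alpha)=r\sin\alpha-\sigma\alpha,
\]
with a fixed $b_0\in C_c^\infty(-\pi,\pi)$.

Let $D=(r-\sigma)_+$, and define $\delta,\ell>0$ by
\[
\ell=\delta/\sqrt{\mu(D+\delta)},\qquad\delta\ell=L/N.
\]
Then $\mu\le\delta/\ell^2$, whence $\ell^3\le L/(N\mu)\le\min(1,CL\rho^3)$.
Since $|\varphi''|^2\le2\mu(D+|\varphi'|)$, we have
$|\varphi^{(n+1)}|\le2|\varphi'|\ell^{-n}$ for $n\ge1$ wherever
$|\varphi'|\ge\delta$. In that region, each integration by parts gains a
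factor $C(N\delta\min(\ell,\rho))^{-1}\le CL^{-2/3}$. We may therefore
replace $b_0$ by $b=b_0\,\chi(\varphi'/\delta)$, which does not depend on
$(j,\nu)$.

Let $\beta=\arccos\min(1,\sigma/r)\le C\rho$ and
$\alpha'=\big||\alpha|-\beta\big|$. Then
$|\varphi'(\alpha)|\ge c\mu\alpha'(\alpha'+\beta)$ and $D\le\mu\beta^2$. Hence
$\alpha'\le C\ell$ on the support of $b$. Since $\varphi'$ is monotone on
$[0,\pi]$, on this support we have
\begin{equation}\label{suppb}
|\alpha|\le CL\rho,\qquad
|\varphi(|\alpha|)-\varphi(\beta)|\le C\delta\ell=CL/N.
\end{equation}
Also, $b=0$ if $\sigma-r\ge2\delta$. This holds for $r\le\sigma/2$, because
then $\delta=\mu(L/N\mu)^{2/3}\le\mu/6$.

\emph{Step 2: the Legendre factor.} Let $\omega\cdot\zeta=\cos d$ with
$0<d<\pi$. The Mehler--Dirichlet formula is
\[
\mathsf P_l(\cos d)=\int_{-d}^de^{i\nu\tau}b_1(\tau)\,d\tau,\qquad
b_1(\tau)=\frac1{\pi\sqrt{2(\cos\tau-\cos d)}}.
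\]
Here $|b_1^{(n)}|\le C_n(d-|\tau|)^{-n-1}$, and
$\|b_1\|_{L^1}\le C(1+|\log(\pi-d)|)$ is square integrable in $\zeta$.
If $\sigma\ge L/N$, then $\nu\ge cN\sigma$. Integration by parts then allows
us to cut $b_1$ off to $d-|\tau|\le2L/(N\sigma)$, with negligible error. So
for every $\sigma$ we may assume that
\begin{equation}\label{suppb1}
\sigma(d-|\tau|)\le CL/N\quad\text{on the support of }b_1.
\end{equation}

\emph{Step 3: the sets $E_{m,\zeta}$.} Up to an error that is negligible in $L^2$,
\[
K_m=r^{-1/2}\iint b(\alpha)b_1(\tau)\,
k_m(s-r\sin\alpha,\theta+\alpha-\tau)\,d\alpha\,d\tau,
\]
where
$k_m(s,\theta)=(2\pi)^{-3}\sum_\nu\int\chi_m\nu j^{1/2}e^{-i(sj+\theta\nu)}dj$.
In the variables $j$ and $\nu-\sigma j$, the amplitude $\chi_m\nu j^{1/2}$ is
smooth on the scales $N$ and $1/\rho$. (The factor $\chi^{(2)}$ is
nonconstant on its support only if $\sigma\le C/N$.) By Poisson summation,
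\[
|k_m(s,\theta)|\le C_nN^3\sum_{\theta'\in\theta+2\pi\mathbb Z}
\big(1+N|s+\sigma\theta'|+|\theta'|/\rho\big)^{-n}.
\]
In view of \eqref{suppb} and \eqref{suppb1}, the kernel is negligible unless
$r>\sigma/2$ and, for some $\theta'\in\theta+2\pi\mathbb Z$ and some choice of signs,
\begin{equation}\label{Eset}
|s|\le CL\rho,\qquad|\theta'|\le CL,\qquad
|s+\sigma\theta'\pm\varphi(\beta)\pm\sigma d|\le CL/N.
\end{equation}

On $\{r>\sigma/2\}$, both $\sigma d$ and $\varphi(\beta)$ are uniformly
Lipschitz functions of $x$; note that $\partial_r[\varphi(\beta)]=\sin\beta$.
Fix one point of $Q$ in this region and replace $L/N$ by $L/M$ in
\eqref{Eset}. After enlarging $C$, the resulting set serves for all $x\in Q$.
Its measure is at most $CL^2\rho/M$. To see this, integrate first in
$\theta'$ if $\sigma\ge1/2$, and first in $s$ otherwise.

\emph{Step 4: proof of \eqref{Knorm}.} The left-hand side is at most
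$C\sum_{m,l}\nu\int\chi_m^2e_{j,\nu}^2\,dj$. If $\rho\ge c$, we use the
addition formula $\sum_l\nu e_{j,\nu}^2=j^2/\pi$.

If $\rho$ is small, then $\sigma_m\ge1/2$ for all $m$. By Step 1,
$|J_\nu(jr)|\le C\ell$, and $J_\nu(jr)$ is negligible for
$\sigma-r\ge2\delta$. Moreover $\ell^2\le CLN^{-1}(D+\delta)^{-1/2}$ and
$\delta\ge ch$. Hence $e_{j,\nu}^2\le CL(|r-\sigma_m|+h)^{-1/2}$ on the
support of $\chi_m$. The $\sigma_m$ lie in an interval of length $C\rho^2$,
so the sum is at most
\[
CLN^3\,h\sum_m(|r-\sigma_m|+h)^{-1/2}\le CLN^3\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{S} for the ball]
For $W$ supported in $\mathcal X_0$, let
\[
\|W\|_{(p)}^2=\sum_m\int_{S^2}\|W_m(\zeta,\cdot)\|^2_{L^p(\mathcal X_0)}\,d\zeta.
\]
Restrict $W_m(\zeta,\cdot)$ to $E_{m,\zeta}$ and use \eqref{TL2}, or
\eqref{Knorm} with $M=N$. Lemma~\ref{local} then gives
\[
\|TW\|_{L^2(Q\cap B')}\le CL(\rho/M)^{1/2}\|W\|_{(\infty)},\qquad
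\|TW\|_{L^\infty(B')}\le CL^2N\rho\,\|W\|_{(\infty)}.
\]
We interpolate these bounds with \eqref{TL2}, by the Riesz--Thorin theorem
for mixed norms \cite{BP}:
\[
[1_{B'}TW]_M\le CL\rho^{1/3}\|W\|_{(6)},\qquad
\|TW\|_{L^6(B')}\le CL^2(N\rho)^{2/3}\|W\|_{(6)}.
\]
In \eqref{rep} we may restrict $W(t)$ to $\mathcal X_0$ with negligible
error. By Minkowski's inequality, Lemma~\ref{sector} and \eqref{v}, the
$L^6(0,1)$ norm of $\|W(t)\|_{(6)}$ is at most $CL^2\rho^{1/6-1/2}$. This
proves (S1), and (S2) in the stronger form
\begin{equation}\label{gain}
\|v\|_{L^6_{t,x}}\le CL^4N^{2/3}\rho^{1/3}.
\end{equation}

For (S3), note that \eqref{v} defines a solution of the free equation on
$\R^3$. By \eqref{e}, the function $j\mapsto e_{j,\nu}(r)$ is even or odd and
has spectrum in $[-r,r]$. For $r\le3$ it is therefore reproduced by
convolution with a fixed Schwartz function. The Hankel isometry and the
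separation of the zeros give $\|v(t)\|_{L^2(r<3)}\le C\rho^{-1/2}$. The same
holds for $N^{-2}\Delta v$, and hence for $N^{-1}\nabla v$ on $\{r<2\}$.

Now apply \eqref{euc} to $\chi(r)v$, and separately interpolate \eqref{gain}
with $L^2_{t,x}$. We obtain
\[
\|v\|_{L^{10/3}_{t,x}}\le C\min\big(N^{3/10}\rho^{-1/2},\,L^4N^{2/5}\rho^{1/5}\big)
\le CL^4N^{13/35}.
\]
Since $13/35<3/8$, the proof is complete.
\end{proof}

\section{Space-time integrability of energy solutions}\label{sec4}

From now on we assume only \eqref{f} and property (S). After rescaling time,
the equation becomes
\begin{equation}\label{eq}
u_{tt}+2\gamma u_t+A(Au+f(u))=g,\qquad2\gamma=\eps^{-1/2}.
\end{equation}
Constants may depend on $\gamma$. In order to reverse time, we allow any
$\gamma\in\R$ in Sections~\ref{sec4} and~\ref{sec5}. The function
$\psi=u+iA^{-1}u_t$ solves
\begin{equation}\label{psi}
i\psi_t=A\psi+f(u)+2\gamma\im\psi-A^{-1}g.
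\end{equation}

Let $q=4-\kappa$ and $r=3q/2\in(3,6)$. Interpolation of (S3) with
$L^\infty_tL^2_x$ gives an $L^6_tL^{18/7}_x$ bound with exponent $5/24+\eta$.
Since $5/24<1-2\cdot\frac7{18}$, a further interpolation with (S2) gives
\[
\|e^{itA}\phi\|_{L^6_tL^r_x}\le CN^{1-2/r-a}\|\phi\|,\qquad\phi\in D_NH,
\]
for some $a\in(0,\frac1r-\frac16)$. On $D_NH$ we define
\[
\|\phi\|_{Y_N}=\sum_{z\in\{\phi,\,N^{-1}\nabla\phi,\,N\nabla A^{-1}\phi\}}
\Big(\|z\|_Y+N^{-2/3}\|z\|_{L^6}+N^{a-1+2/r}\|z\|_{L^r}\Big).
\]
The inequality $\|\nabla v\|\le C(N\|v\|+N^{-1}\|Av\|)$ holds in $L^6$ and
$L^r$ by elliptic regularity. It holds in the norms $[\,\cdot\,]_M$, $M\le N$,
by Caccioppoli's inequality. With \eqref{triv}, property (S) and Sobolev's
inequality, we obtain
\begin{equation}\label{YN}
\|e^{\pm itA}\phi\|_{L^6(0,1;Y_N)}\le C_\eta N^\eta\|\phi\|,\qquad
\|\phi\|_{Y_N}\le CN^{1/3}\|\phi\|.
\end{equation}

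\begin{lemma}\label{prod}
For $\phi\in D_NH$ and any $z$,
\[
\int|\phi|^4|z|^2\le C(N\|\phi\|_{Y_N})^4\|z\|_Y^2,\qquad
\int|\phi|^q|z|^2\le C(N^{1-a}\|\phi\|_{Y_N})^q\|z\|_Y^2.
\]
\end{lemma}

\begin{proof}
For $p\in\{6,r\}$, H\"older's inequality and Morrey's inequality on the cubes
of $\mathcal D_N$ give
\begin{align*}
\int|\phi|^{2p/3}|z|^2&\le\Big(\sum_Q\sup_Q|\phi|^p\Big)^{2/3}N^{-2/3}[z]_N^2\\
&\le CN^{4/3}\big(\|\phi\|_{L^p}+N^{-1}\|\nabla\phi\|_{L^p}\big)^{2p/3}\|z\|_Y^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{duh}
Let $|I|\le1$, and let $w:I\to D_NH$ solve $iw_t=Aw+D_NG$, where
$|(G(t),\phi)|\le\Lambda\|\phi\|+m(t)\|\phi\|_{Y_N}$ for all $\phi\in D_NH$. Then
\[
\|w\|_{L^6(I;Y_N)}\le C_\eta N^\eta
\Big(\sup_I\|w\|+\Lambda|I|+\|m\|_{L^{6/5}(I)}\Big).
\]
\end{lemma}

\begin{proof}
The first bound in \eqref{YN} also holds on $I$ for the norm
$\|\phi\|_{Y_N}+|I|^{-1/6}\|\phi\|$. The corresponding dual norm of $D_NG$ is
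at most $\Lambda|I|^{1/6}+m$. Composing the bound with its adjoint controls
$\int_Ie^{-i(t-s)A}D_NG(s)\,ds$. Since $6/5<6$, the Christ--Kiselev lemma
\cite{CK} gives the same control of the integral over $s<t$.
\end{proof}

\begin{proposition}\label{boot}
Let $u$ be any energy solution on $[0,T]$, $T\le1$, with $\|U\|_0\le R$, and
let $b_N(t)=N\|D_N\psi(t)\|_{Y_N}$. Then, for every $\theta>0$,
\begin{equation}\label{bN}
\|b_N\|_{L^6(0,T)}\le C_{\theta,R}N^\theta\quad\text{for all }N.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{YN}, the claim holds for $\theta=1/3$. It is enough to show that, if
it holds for some $\theta\in(0,\frac13]$, then it holds for $\theta(1-\kappa/6)$.

Put $u^-=P_Nu$, $u^+=u-u^-$ and
\[
B_N=\sum_{M\le N}b_M+N\|u^+\|_Y+N^{1/3}\|u^+\|_{L^6}.
\]
The second term is at most $\sum_{M>N}(N/M)b_M$. The third is at most
$\sum_{M>N}(N/M)^{1/3}b_M$, and also at most $CN^{1/3}$, which we use when
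$\theta=1/3$. Hence $\|B_N\|_{L^6}\le CN^\theta$.

With $K=N^\theta$ we have $|f'(s)|\le C(K^4+K^{-\kappa}s^4)$. For
$\phi\in D_NH$, write
\[
N(f(u),\phi)=\big(f'(u^-)\nabla u^-,N\nabla A^{-1}\phi\big)
+N\big(f(u)-f(u^-),\phi\big).
\]
Its modulus is at most $CK^4\|\phi\|$ plus
\[
CK^{-\kappa}\int\Big(|u^-|^4|\nabla u^-|\,|N\nabla A^{-1}\phi|
+|u^-|^4|Nu^+||\phi|+N|u^+|^5|\phi|\Big).
\]
Lemma~\ref{prod} and the triangle inequality in $L^4(|z|^2dx)$ give
$\int|u^-|^4|z|^2\le CB_N^4\|z\|_Y^2$. We use this for the first two terms
and H\"older's inequality for the third. The result is
\[
N|(f(u),\phi)|\le CK^4\|\phi\|+CK^{-\kappa}B_N^5\|\phi\|_{Y_N}.
\]
The last two terms of \eqref{psi} are bounded in $H^1_0$ and obey the same bound.

Divide $[0,T]$ into intervals $I$ with $|I|\le K^{-4}$ and
$\int_IB_N^6\le K^{6\kappa/5}$. This requires at most
\[
C(K^4+K^{-6\kappa/5}N^{6\theta})\le CN^{6\theta(1-\kappa/5)}
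\]
intervals. On each of them, Lemma~\ref{duh} gives
$\|b_N\|_{L^6(I)}\le C_\eta N^\eta$. Summing the sixth powers, we get
$\|b_N\|_{L^6}\le CN^{\theta(1-\kappa/5)+\eta}$. Take $\eta=\theta\kappa/30$.
\end{proof}

\section{Uniqueness of energy solutions}\label{sec5}

Let $u,\tilde u$ be two energy solutions on $[0,T]$, possibly equal, which are
bounded by $R$ in $\V_0$. Constants may now depend on $R$. We set
$V=\int_0^1f'(su+(1-s)\tilde u)\,ds$.

\begin{lemma}\label{approx}
Let $T\le1$ and $c_0=a/8$. There is $m_0$ with $\|m_0\|_{L^{3/2}(0,T)}\le C$
and the following property. For every $K\ge1$ there is $V_K$ with
$\|V_K\|_{W^{1,\infty}((0,T)\times\Omega)}\le CK$ and
\[
\int_\Omega|V-V_K|\,|z_1||z_2|\le K^{-c_0}m_0(t)\|z_1\|_Y\|z_2\|_Y.
\]
\end{lemma}

\begin{proof}
Choose $M$ with $M^4\le K<16M^4$, and define $V_K$ like $V$, with $P_Mu$ and
$P_M\tilde u$ in place of $u$ and $\tilde u$. Since $|P_Mu|\le CM^{1/2}$ and
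$|\nabla_{t,x}P_Mu|\le CM^{5/2}$, the first bound follows from \eqref{f}. Also,
\[
|V-V_K|\le C\big(1+|u|+|\tilde u|+|P_Mu|+|P_M\tilde u|\big)^{q-1}
\big(|u-P_Mu|+|\tilde u-P_M\tilde u|\big).
\]
By Proposition~\ref{boot}, $B=1+\sum_NN^{-a/2}(b_N+\tilde b_N)$ is bounded in
$L^6(0,T)$. H\"older's inequality in $L^q(|z|^2dx)$ and Lemma~\ref{prod} give
$\int|V-V_K||z|^2\le CM^{-a/2}B^q\|z\|_Y^2$. Take $m_0=CB^4$ and apply the
Cauchy--Schwarz inequality.
\end{proof}

We consider real solutions $Z=(z,z_t)\in L^\infty(0,T;\V_{-1})$ of
\begin{equation}\label{lin}
z_{tt}+2\gamma z_t+A(Az+Vz+k)=0,\qquad k\in L^\infty(0,T;H),
\end{equation}
in two cases: (a) $z=u-\tilde u$ and $k=0$; (b) $V$ is bounded.

\begin{proposition}\label{key}
Let $T\le1$ and $w=e^{\gamma t}\big(z+iA^{-1}(z_t+\gamma z)\big)$. For every
$\delta>0$ there are $N_0$ and $C$, depending on $R$ and $\delta$, such that
in both cases
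\[
\sup_{[0,T]}\|w\|\le(1+\delta)\|w(0)\|+C\sup_{[0,T]}\big(\|P_{N_0}z\|+\|k\|\big).
\]
\end{proposition}

\begin{proof}
With $y=\re w$ and $k_1=e^{\gamma t}k-\gamma^2A^{-1}y$, we have
\[
iw_t=Aw+G,\qquad G=Vy+k_1.
\]
Let $X=\sup\|w\|$, $X_1=X+\sup\|k\|$ and $\theta=c_0/4$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\mathcal N:=\sup_NN^{-\theta}\|D_Nw\|_{L^6(0,T;Y)}\le CX_1,\qquad
\|D_NG\|_{L^1(0,T;H)}\le CN^{1/2}X_1.
\end{equation}
First, $\mathcal N$ is finite. In case (a) this follows from \eqref{YN},
since $w$ is bounded in $H^1_0$. In case (b) it follows from Lemma~\ref{duh}.

For $\phi\in D_NH$, expand $(Vy,\phi)=\sum_M(VD_My,\phi)$. In the $M$-th term
apply Lemma~\ref{approx} with $K=K_M=N^{\theta/2}\max(1,M/N)^{1/2}$. Since
$\|V_K\phi\|_{H^1_0}\le CKN\|\phi\|$, we have
\[
|(V_KD_My,\phi)|\le CK\min(1,N/M)\,X\|\phi\|.
\]
Thus Lemma~\ref{duh} applies with
\[
\Lambda=CN^{\theta/2}\log(2N)X_1,\qquad m=m_0\sum_MK_M^{-c_0}\|D_Mw\|_Y.
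\]
Because $\theta<c_0/2$, we have
$\|m\|_{L^{6/5}}\le CN^{\theta-c_0\theta/2}\mathcal N$. Choosing
$\eta=c_0\theta/4$, we get
\[
N^{-\theta}\|D_Nw\|_{L^6(0,T;Y)}\le CX_1+CN^{-c_0\theta/4}\mathcal N.
\]
For large $N$ the last term is at most $\mathcal N/2$. For the remaining $N$
the left-hand side is at most $CX$, by \eqref{YN}. So $\mathcal N\le CX_1$.
The second claim follows from $\|D_NG\|\le\Lambda+CN^{1/3}m$.

\emph{Step 2.} For $N\ge2$, write $(P_Nw)^2-(P_{N/2}w)^2=w_1w_2$, with
$w_1=D_Nw$ and $w_2=(P_N+P_{N/2})w$. We claim that
\begin{equation}\label{flux}
\Big|\int_0^t\!\!\int_\Omega Vw_1w_2\Big|\le CN^{-c_0/2}X_1^2.
\end{equation}
Apply Lemma~\ref{approx} with $K=N$. By \eqref{step1}, the contribution of
$V-V_K$ is at most $CN^{2\theta-c_0}X_1^2$. For $V_K$ we introduce
\[
\mathcal B(\chi,v_1,v_2)=\int_0^\infty\!\!\int_\Omega
\chi\,(e^{-sA}v_1)(e^{-sA}v_2)\,dx\,ds.
\]
If $v_1\in D_NH$, then
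$|\mathcal B|\le4N^{-2}\|\chi\|_{L^\infty}\|v_1\|\|v_2\|$ and
\[
\mathcal B(\chi,Av_1,v_2)+\mathcal B(\chi,v_1,Av_2)=\int_\Omega\chi v_1v_2.
\]
Let $G_1,G_2$ be the projections of $G$ corresponding to $w_1,w_2$. Then
\begin{align*}
\int_\Omega V_Kw_1w_2={}&i\frac d{dt}\mathcal B(V_K,w_1,w_2)
-i\mathcal B(\partial_tV_K,w_1,w_2)\\
&-\mathcal B(V_K,G_1,w_2)-\mathcal B(V_K,w_1,G_2).
\end{align*}
By \eqref{step1}, the time integral is at most $CKN^{-3/2}X_1^2$ in modulus.
This proves \eqref{flux}.

\emph{Step 3.} We have
\[
\|w(t)\|^2=\|w(0)\|^2-\im\int_0^t\!\!\int_\Omega Vw^2-2\int_0^t(k_1,\im w),
\]
and the double integral is the limit of $\iint V(P_Nw)^2$. Both facts follow
by projecting and using dominated convergence. Indeed, in case (a)
$V\in L^\infty_tL^{3/2}_x$ and $w\in L^\infty_tH^1_0$, and in case (b) $V$ is
bounded.

For the low frequencies we use
\begin{gather*}
\Big|\im\int_\Omega V(P_{N_0}w)^2\Big|\le C_{N_0}\|P_{N_0}y\|X,\\
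\|A^{-1}y\|\le C\|P_{N_0}y\|+N_0^{-2}X.
\end{gather*}
Summing \eqref{flux} over $N>N_0$, we arrive at
\[
X^2\le\|w(0)\|^2+CN_0^{-c_0/2}X_1^2+C_{N_0}X\sup\big(\|P_{N_0}z\|+\|k\|\big).
\]
The assertion follows by taking $N_0$ large.
\end{proof}

\begin{corollary}\label{cor}
For arbitrary $T$ and $t\in[0,T]$,
\begin{equation}\label{lip}
\|U(t)-\tilde U(t)\|_{-1}\le Ce^{Ct}\|U(0)-\tilde U(0)\|_{-1}.
\end{equation}
In particular, energy solutions are unique forward and backward in time. If
$\gamma>0$ and $\beta=\gamma/4$, then in cases {\rm(a)} and {\rm(b)}
\begin{equation}\label{qs}
\|Z(t)\|_{-1}\le Ce^{-\beta t}\|Z(0)\|_{-1}
+C\sup_{0\le s\le t}e^{-\beta(t-s)}\big(\|P_{N_0}z(s)\|+\|k(s)\|\big).
\end{equation}
The constants $C$ and $N_0$ depend on $R$, but not on $T$.
\end{corollary}

\begin{proof}
Note that $e^{-\gamma t}\|w\|\asymp\|Z\|_{-1}$ and
$\|P_{N_0}z(t)\|\le\|z(0)\|+N_0^2\int_0^t\|Z\|_{-1}$. So
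Proposition~\ref{key} and Gronwall's lemma give \eqref{lip} for $t\le1$, and
we iterate. For \eqref{qs}, iterate Proposition~\ref{key} over unit intervals
with $1+\delta=e^{\gamma/2}$.
\end{proof}

\section{Exponential regularization and attractors}\label{sec6}

Let $\gamma>0$. By \eqref{diss} and Corollary~\ref{cor}, the semigroup $S(t)$
is well defined and has a bounded absorbing set in $\V_0$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
We use Ball's energy method \cite{Ba}. With $\mathcal E$ written in the
rescaled time, let
\[
\Phi(U)=\mathcal E(U)+\gamma(A^{-1}u_t,u)+\gamma^2\|A^{-1/2}u\|^2
=\tfrac12\|U\|_0^2+\Phi_1(U),
\]
and put $\Phi_2(U)=2\gamma\Phi_1(U)-\gamma(f(u)-A^{-1}g,u)$. Since $\kappa>0$,
both $\Phi_1$ and $\Phi_2$ are H\"older continuous for the $\V_{-1}$ norm on
bounded subsets of $\V_0$. Galerkin solutions satisfy
\begin{equation}\label{Phi}
e^{2\gamma t}\Phi(U(t))=e^{2\gamma s}\Phi(U(s))
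+\int_s^te^{2\gamma\tau}\Phi_2(U(\tau))\,d\tau.
\end{equation}
Start them at time $s$ from the projections of $U(s)$. They are bounded in
$\V_0$ on compact time intervals, in both time directions. By uniqueness they
converge to $U$, weakly in $\V_0$ at each time and locally uniformly in
$\V_{-1}$. Lower semicontinuity gives \eqref{Phi} for $U$ with ``$\le$'', for
all $s,t\ge0$ in either order. Exchanging $s$ and $t$ gives equality.

Consequently $\|S(t)U_0\|_0$ is continuous in $t$ and, by \eqref{lip}, in
$U_0$. Together with weak continuity, this gives strong continuity. Finally,
subtracting from \eqref{Phi} the identity obtained by testing \eqref{eq} with
$\gamma A^{-1}u$, we get the energy equality.
\end{proof}

We record a consequence. Let $U$ be bounded in $\V_0$ and $\tilde U$ in
$\V_1$. Write
$\|U-\tilde U\|_0^2=\|U\|_0^2-\|\tilde U\|_0^2-2(U-\tilde U,\tilde U)_0$.
Then \eqref{Phi} and \eqref{lip} give, for some $c>0$,
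\begin{equation}\label{up}
\|U(t)-\tilde U(t)\|_0^2\le Ce^{-2\gamma t}+Ce^{Ct}\|U(0)-\tilde U(0)\|_{-1}^{c}.
\end{equation}

\begin{lemma}\label{diff}
Let $0<h\le1$ and $\delta_hU=U(\cdot+h)-U$. The estimate
\begin{equation}\label{dh}
\|\delta_hU(t)\|_s\le C_R\big(e^{-\beta t}\|\delta_hU(0)\|_s+h\big)
\end{equation}
holds for $s=-1$ if $\sup_{t\ge0}\|U\|_0\le R$, and for $s=1$ if
$\sup_{t\ge0}\|U\|_1\le R$.
\end{lemma}

\begin{proof}
For $s=-1$, apply \eqref{qs} to $z=\delta_hu$ and note that $\|P_{N_0}z\|\le Ch$.

For $s=1$, the function $u$ is bounded, and $z=\delta_hu_t$ solves \eqref{lin}
with $V=f'(u)$ and $k=(\delta_hf'(u))\,u_t(\cdot+h)$. Let
$n(t)=\|\delta_hU(t)\|_1$. Since $\|\delta_hf(u)\|\le Ch$, equation \eqref{eq}
shows that $n+h\asymp\|Z\|_{-1}+h$ and $\|P_{N_0}z\|\le Ch$. By Agmon's
inequality, for every $\delta>0$,
\[
\|k\|\le C\|\delta_hu\|_{L^\infty}\le Ch^{1/4}n^{3/4}\le\delta n+C_\delta h.
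\]
By \eqref{qs}, the function $n^*(t)=\sup_{\tau\le t}e^{\beta\tau}n(\tau)$
satisfies $n^*(t)\le Cn(0)+C_\delta he^{\beta t}+C\delta n^*(t)$. Take
$\delta$ small.
\end{proof}

We write \eqref{eq} as $U_t=\mathbb AU+\mathbb F(U)$. Here
$\mathbb A(u,v)=(v,-A^2u)$ generates a unitary group on $\V_1$ and has domain
$\V_3$. The map $\mathbb F(u,v)=(0,g-2\gamma v-Af(u))$ satisfies
$\|\mathbb F(U)\|_1\le\mathcal Q(\|U\|_1)$.

Since $f'\ge-\lambda$, the operator $\mathcal Lv=Av+f(v)+\lambda v$ is a
strongly monotone bijection from $H^1_0$ to $H^{-1}$, and its inverse is
Lipschitz. Testing its Galerkin approximations with $Av$ gives
$\|Av\|\le\|\mathcal Lv\|$ whenever $\mathcal Lv\in H$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $U_0\in\V_1$. The bound on $\mathbb F$ shows that the Galerkin solutions,
and hence $U$, are bounded in $\V_1$ for a short time. So
$\|\delta_hU(0)\|_{-1}\le\mathcal Q(\|U_0\|_1)h$ for small $h$. By \eqref{dh},
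$U_t$ is bounded in $\V_{-1}$ on $[0,\infty)$. Thus $u_t$ and $\mathcal Lu$
are bounded in $H$, which settles the case $s=1$.

If $U_0\in\V_3$, Duhamel's formula gives
$\|\delta_hU(0)\|_1\le\mathcal Q(\|U_0\|_3)h$. By \eqref{dh}, $U_t$ is bounded
in $\V_1$, and then so is $\mathbb AU$.
\end{proof}

\begin{lemma}\label{reg}
There are $\alpha>0$ and a ball $B_1\subset\V_1$ such that
\[
\dist_{-1}(S(t)U_0,B_1)\le\mathcal Q(\|U_0\|_0)e^{-\alpha t}.
\]
For every bounded $B\subset\V_1$ there is a ball $B_3\subset\V_3$ such that
$\dist_1(S(t)B,B_3)\le C_Be^{-\beta t}$.
\end{lemma}

\begin{proof}
Fix $t$, let $h=e^{-\beta t}$, and denote the mean over $[t,t+h]$ by a bar.

For the first claim we may assume that $U$ stays in the absorbing set. By
\eqref{dh}, $\overline{U_t}=h^{-1}\delta_hU(t)$ is bounded in $\V_{-1}$. By
\eqref{eq}, $\xi=A\bar u+\overline{f(u)}+\lambda\bar u$ is then bounded in
$H$. So $(\mathcal L^{-1}\xi,\overline{u_t})$ lies in a fixed ball
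$B_1\subset\V_1$.

Since $U$ is bounded in $\V_0$ and Lipschitz in $\V_{-2}$, its oscillation on
$[t,t+h]$ in $\V_{-1}$ is at most $Ch^{1/2}$. Because $\kappa>0$, it follows
that, for some $c>0$,
\[
\|\mathcal L^{-1}\xi-\bar u\|_{H^1_0}
\le C\|\overline{f(u)}-f(\bar u)\|_{L^{6/5}}\le Ch^c.
\]
This proves the first claim.

If $U_0\in B$, part (ii) and \eqref{dh} with $s=1$ show that
$\|U(t)-\bar U\|_1\le C_Bh$, and that
$\mathbb A\bar U=h^{-1}\delta_hU(t)-\overline{\mathbb F(U)}$ is bounded in $\V_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
Let $B_3$ correspond to $B=B_1$ in Lemma~\ref{reg}, and let $\mathbb B$ be the
closure of $\bigcup_{t\ge0}S(t)B_3$ in $\V_{-1}$. This set is positively
invariant and, by (ii), bounded in $\V_3$. By \eqref{qs}, for large $T$ and
$U_0,\tilde U_0\in\mathbb B$,
\[
\|S(T)U_0-S(T)\tilde U_0\|_{-1}\le\tfrac14\|U_0-\tilde U_0\|_{-1}
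+C\|P_{N_0}(u-\tilde u)\|_{C([0,T];H)}.
\]
By \eqref{lip}, the map $U_0\mapsto P_{N_0}u$ is Lipschitz from $\mathbb B$ to
$C^1([0,T];P_{N_0}H)$, which embeds compactly in $C([0,T];H)$.

We now use the standard criterion \cite[Sec.~3.2]{Ch} (cf.\ \cite{EMZ}). If a
self-map of a closed bounded subset of a Banach space is a contraction up to
a compact seminorm of a Lipschitz map, then it has a compact, positively
invariant, exponentially attracting set of finite fractal dimension. Let
$\mathcal M_d\subset\mathbb B$ be this set for $S(T)$.

The map $(t,U_0)\mapsto S(t)U_0$ is Lipschitz on $[0,T]\times\mathbb B$ for
the $\V_{-1}$ norm. Hence $\mathcal M=\bigcup_{0\le t\le T}S(t)\mathcal M_d$
has the same properties for the semigroup. By interpolation with $\V_3$, it is
compact and finite-dimensional in $\V_1$.

Exponential attraction is transitive for semigroups satisfying \eqref{lip}
\cite[Thm.~5.1]{FGMZ}. So Lemma~\ref{reg} gives, for some $\alpha>0$,
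\begin{equation}\label{weak}
\dist_{-1}(S(t)U_0,\mathcal M)\le\mathcal Q(\|U_0\|_0)e^{-\alpha t}.
\end{equation}
To pass to $\V_0$, let $U$ lie in the absorbing set, and let $\tilde U$ start
at time $t$ from a point of $\mathcal M$ nearest to $U(t)$ in $\V_{-1}$. Apply
\eqref{up} on $[t,(1+\delta)t]$, with $\delta>0$ small and fixed. This gives
(iii) for $s=0$, with a smaller $\alpha$. For $s=1$, approximate $S(t)U_0$ by
an element of a ball of $\V_3$ as in Lemma~\ref{reg}, and interpolate
\eqref{weak} with the $\V_3$ bound.

The continuous semigroup $S(t)$ thus has the compact attracting set
$\mathcal M$ in $\V_0$. It therefore has a global attractor
$\mathcal A\subset\mathcal M$, which is the union of all complete bounded
trajectories. This proves (iv).
\end{proof}

\begin{remark}\label{scope}
Sections~\ref{sec4}--\ref{sec6} prove Theorem~\ref{main} for every bounded
smooth domain with property (S). We do not know whether all smooth domains
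have this property; Section~\ref{sec3} relies on separation of variables. The
condition $\kappa>0$ is essential in Proposition~\ref{boot} and
Lemma~\ref{approx}, so quintic growth is not reached. Thus the theorem does
not supersede \cite{GSZ} for general domains or faster growth. The constants
here are also not claimed to be uniform as $\eps\to0$.
\end{remark}

\end{document}
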